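\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}
\newcommand{\Tight}{\textsc{TightBricks}}
\newcommand{\Bricks}{\textsc{Bricks}}
\newcommand{\Rocks}{\textsc{Rocks}}
\newcommand{\eps}{\varepsilon}

\title{Speed-robust scheduling: optimal for bricks, below 2 for rocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In speed-robust scheduling, $n$ jobs have to be packed into $m$ bags while the speeds of the $m$ machines are still unknown. Once the speeds are known, each bag is sent to one machine. An algorithm is $\rho$-robust if the resulting makespan never exceeds $\rho$ times the optimal makespan of the individual jobs.

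Our main result is an $e/(e-1)$-robust algorithm for jobs of equal size. It improves the bound $1.6$ of Mina\v{r}\'{\i}k and Sgall and matches the known lower bound. Second, we give a $1.95$-robust algorithm for jobs of arbitrary sizes. The previous bound was $2-1/m$, and it was open whether any constant below $2$ can be achieved.
\end{abstract}

\section{Introduction}

Speed-robust scheduling, defined by Eberle \textit{et al.}~\cite{eberle}, asks how well jobs can be grouped before we know the machines that will run them. We are given $n$ jobs and the number $m$ of uniformly related machines, and we must distribute the jobs into $m$ bags. Only then do we learn the speeds. Every bag goes to a machine as a whole, and the makespan is measured against the best schedule of the ungrouped jobs.

One can think of batches prepared for a shared cluster whose future load is unknown. Batches of equal size do poorly if one machine turns out to be fast and the others slow, so a good algorithm has to offer a range of sizes. For infinitely divisible jobs the best range is known. The difficulty is to come close to it with indivisible jobs.

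Related two-stage models use predictions of the speeds~\cite{predictions}, a random number of machines~\cite{stochastic}, or total completion time as the objective~\cite{completion}.

\subsection{Formal definitions}

The input of the first stage consists of $m$ and of processing times $p_1\ge\dots\ge p_n>0$ with sum $P$. The output is a partition of the jobs into at most $m$ \emph{bags}. The \emph{size} of a bag is the total processing time of its jobs.

In the second stage we get speeds $s_1,\dots,s_m\ge0$, not all zero, and assign the bags to machines of positive speed. The \emph{load} $L_i$ is the total size of the bags on machine $i$, and the makespan is the largest ratio $L_i/s_i$. Let $C^*_{\max}$ be the smallest makespan of a schedule that may assign the jobs one by one. A first-stage algorithm is \emph{$\rho$-robust} if, for all inputs and all speeds, its bags have an assignment with makespan at most $\rho\,C^*_{\max}$.

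Following~\cite{eberle}, infinitesimal jobs are called \emph{sand}, jobs of equal size are \emph{bricks}, and arbitrary jobs are \emph{rocks}.

\subsection{Previous results}

Stein and Zhong~\cite{stein} studied the case of speeds in $\{0,1\}$. For general speeds, Eberle \textit{et al.}~\cite{eberle} proved that the best robustness factor of a deterministic algorithm for sand is
\[
\overline\rho(m)=\frac{1}{1-(1-1/m)^m},
\]
which increases to $e/(e-1)\approx1.582$ as $m$ grows. Letting $n\to\infty$, the same value is a lower bound for bricks and for rocks. They also gave the upper bounds $1.8$ for bricks and $2-1/m$ for rocks.

Mina\v{r}\'{\i}k and Sgall~\cite{ms} lowered the bound for bricks to $1.6$, with a partly computer-assisted proof. Their algorithm pays for the bags with coins that represent units of speed, and for $n=45$, $m=9$ it cannot do better than $1.6$. They left open the gap between $e/(e-1)$ and $1.6$, and named a $(2-\eps)$-robust algorithm for rocks as the main open problem of the model. We know of no later progress on either question; see also the overview in~\cite{completion}.

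\subsection{Our results}

\paragraph{Bricks.}
Our main result, Theorem~\ref{thm-main}, is an $e/(e-1)$-robust algorithm for all $n$ and $m$. No smaller constant works for all $m$, so bricks have the same optimal robustness factor as sand.

We use the bag sizes $\lfloor\rho z\rfloor$ and the notion of cost from~\cite{ms}. Coin accounting writes off the rounding loss $\rho z-\lfloor\rho z\rfloor$ of every bag. We show that most of this loss is not real. If a bag fits nowhere, then exchanges between machines restrict the loss to a few groups of bags of nearly equal size. (Exchanges were used for sand in~\cite{eberle}.) The capacity recovered in this way is enough to close the gap. The proof needs no computer search, only one table of short numerical sums.

\paragraph{Rocks.}
Theorem~\ref{thm-rocks} gives a $1.95$-robust algorithm for arbitrary jobs, which answers the open problem of~\cite{ms}. The constant is unlikely to be optimal.

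\paragraph{Structure of the paper.}
Section~\ref{sec-prelim} fixes the normalization. Section~\ref{sec-bricks} treats bricks and Section~\ref{sec-rocks} treats rocks; they can be read independently. The numerical table is in Appendix~\ref{apx}.

\section{Preliminaries}
\label{sec-prelim}

As in~\cite{ms}, we assume that $C^*_{\max}=1$ and that $s_i$ equals the load of machine $i$ in a fixed optimal schedule. The first assumption is a matter of scaling. For the second, we lower each speed to the corresponding load, which keeps the optimum and cannot help the algorithm. Thus $\sum_i s_i=P$.

The \emph{capacity} of machine $i$ is $\rho s_i$. An assignment of some of the bags is \emph{feasible} if no load exceeds the capacity. To prove $\rho$-robustness, we need a feasible assignment of all the bags. The next observation is the averaging argument behind the greedy second stage of~\cite{ms}.

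\begin{observation}
\label{obs-volume}
Suppose that the bags have total size $P$, that some of them are assigned feasibly, and that the others have total size $V$. Then some machine has unused capacity at least $((\rho-1)P+V)/m$.
\end{observation}
\begin{proof}
The unused capacities add up to $\rho P-(P-V)$.
\end{proof}

We write $u^+$ for $\max\{u,0\}$.

\section{Bricks}
\label{sec-bricks}

In this section $p_j=1$ for all $j$, so the speeds are integers with sum $n$. We put
\[
\lambda=\frac nm,\qquad \rho=\frac{e}{e-1}=1.581976\ldots,\qquad\text{so that}\quad (\rho-1)e=\rho .
\]
A first stage \emph{succeeds} if it produces at most $m$ bags of total size at least $n$. We then shrink the bags to total size $n$, which preserves feasibility of assignments. The proof has three parts.
\begin{itemize}
\item For $m\ge9$ and $\lambda>4$ we define the algorithm \Tight{} and show that it succeeds (Sections~\ref{sec-first} and~\ref{sec-surplus}).
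\item For $m\le8$ or $\lambda\le4$ we show that the algorithm of~\cite{ms} already succeeds with our value of $\rho$ (Section~\ref{sec-small}).
\item We show that the bags of \Tight{} always have a feasible assignment (Section~\ref{sec-second}).
\end{itemize}

\subsection{First stage algorithm \Tight}
\label{sec-first}

Let $f(z)=\lfloor\rho z\rfloor$. We use only the \emph{sizes} $f(1),f(2),\dots$, that is,
\[
1,\ 3,\ 4,\ 6,\ 7,\ 9,\ 11,\ 12,\ 14,\ 15,\ 17,\ 18,\ 20,\ 22,\ 23,\ \dots
\]
A bag of size $x=f(z)$ has \emph{cost} $z$ and \emph{waste} $w_x=\rho z-x\in(0,1)$. For example, $w_4=0.7459\ldots$, $w_6=0.3279\ldots$ and $w_7=0.9098\ldots$. We fix the constant $\omega=0.0865$.

\begin{observation}
\label{obs-sizes}
Consecutive sizes differ by $1$ or $2$. If $x$ and $x+1$ are sizes, then $x+2$ is not, and $w_{x+1}=w_x+\rho-1$. Every size $x\notin\{1,4,7\}$ satisfies $\rho w_x/x<\omega$.
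\end{observation}
\begin{proof}
The first two claims follow from $3/2<\rho<2$. For $z\notin\{1,3,5\}$ we have $f(z)\ge3z/2$, and thus $\rho w_x/x\le\rho(2\rho/3-1)=0.08645\ldots$.
\end{proof}

Suppose that $m-1$ machines have speed $z-1$. Then all bags of cost at least $z$ must share the remaining machine, so their total size cannot exceed $\rho(n-(m-1)(z-1))$. Our algorithm follows this limit for every $z$, keeping only a small reserve. Assume $m\ge9$ and $\lambda>4$, and let
\[
Z=\lceil\lambda\rceil,\qquad M=f(Z),\qquad K=\omega m+1>1.77 .
\]
For $3\le z\le Z$ define
\[
\nu_z=\left\lfloor\frac{M}{f(z-1)+1}\right\rfloor,\qquad
\ell_z=\rho\bigl(n-m(z-1)\bigr)-\nu_zK .
\]
The numbers $\nu_z$ are positive and non-increasing in $z$.

\begin{algorithm}[ht]
\caption{\Tight}
\begin{algorithmic}
\State \textbf{Input}: number of bricks $n$; number of machines $m$
\State $A\gets0$ \Comment{total size of the bags created so far}
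\While{$A<n$ and there are fewer than $m$ bags}
\State $z\gets$ the largest $z\in\{3,\dots,Z\}$ with $A<\ell_z$, or $2$ if there is none
\State create a bag of size $f(z)$
\State $A\gets A+f(z)$
\EndWhile
\end{algorithmic}
\end{algorithm}

For $n=45$ and $m=9$, the hard instance of~\cite{ms}, the bags are $7,7,6,6,6,4,4,4,3$, with total size $47$. In general the bag sizes $a_1,a_2,\dots$ are non-increasing. Let $T_z$ be the total size of the bags of cost at least $z$.

\begin{observation}
\label{obs-counts}
For each size $x\ge4$ there are fewer than $\rho m/x+1$ bags of size $x$. If some bag has cost less than $z$, where $3\le z\le Z$, then $T_z\ge\ell_z$.
\end{observation}
\begin{proof}
A bag of cost $z$ with $3\le z<Z$ is created only if $\ell_{z+1}\le A<\ell_z$, and a bag of cost $Z$ only if $0\le A<\ell_Z$. These intervals have length at most $\rho m$. For the second claim, note that $A=T_z$ when the first bag of cost less than $z$ is created.
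\end{proof}

Next we show that cheap bags occur only if $\lambda$ is small.

\begin{lemma}
\label{lem-range}
If a bag of cost $y<Z$ is created, then $\nu_{y+1}\le2$ and $\lambda<ey+1/2$. In particular, for $y=2,3,4,5$ we have $M\le9,14,18,23$, respectively.
\end{lemma}
\begin{proof}
Let $\nu=\nu_{y+1}$. When the bag is created, $\ell_{y+1}\le A\le n-1$. With $m\ge9$ this gives
\begin{equation}
\label{eq-range}
(\rho-1)\lambda-\rho y\le\omega\nu+(\nu-1)/9<0.1977\nu-0.111 .
\end{equation}
Suppose that $\nu\ge3$. We have $\rho Z>M\ge\nu(f(y)+1)$. If $y\ge3$, then $Z>\nu y$, so $\lambda>\nu y$, and the left-hand side of~\eqref{eq-range} exceeds $3((\rho-1)\nu-\rho)>1.745\nu-4.746$. If $y=2$, then $\lambda>4\nu/\rho-1$, and it exceeds $1.471\nu-3.746$. Both bounds contradict~\eqref{eq-range}. Hence $\nu\le2$, and~\eqref{eq-range} gives $\lambda<ey+0.49$.
\end{proof}

\subsection{Surplus}
\label{sec-surplus}

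For a size $\mu=f(y)$ let
\[
S(\mu)=\mu-y-(\rho-1)\sum_{z>y}\left(\frac{e\mu}{f(z)}-1\right)^{\!+}.
\]
We will see that, if the last bag has size $\mu$ and we ignore the reserve, then the bags have room for at least $S(\mu)$ extra bricks per machine.

\begin{lemma}
\label{lem-surplus}
We have $S(3)>0.090$ and $S(4)>0.084$. Moreover, $S(\mu)>0.116$ for $6\le\mu\le28$, and $S(\mu)>0.087$ for $\mu\ge30$.
\end{lemma}
\begin{proof}
For $\mu\le28$ see Table~\ref{tab}. For larger $\mu$ we first claim that any $l$ consecutive sizes have total waste at most $0.557\,l+2/3$.

Write $\rho=19/12-\delta$, where $0<11\delta<0.015$. Take costs $z+j$ with $0\le j\le11$ and put $u=\rho z-11\delta$. Then $\rho(z+j)=u+19j/12+(11-j)\delta$. So the waste for cost $z+j$ is less than $(b_j+1)/12+0.015$, where $b_j=(\lfloor12u\rfloor+7j)\bmod12$. The $b_j$ run cyclically through
\[
0,\ 7,\ 2,\ 9,\ 4,\ 11,\ 6,\ 1,\ 8,\ 3,\ 10,\ 5 .
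\]
A full period has average $5.5$, and any $l$ consecutive terms have sum at most $5.5\,l+8$. Since $6.5/12+0.015<0.557$, the claim follows by cutting the sizes into runs of $12$ and one shorter run.

Let $h(v)=(e\mu/v-1)^+$ and $v_z=\rho z-0.557$. As $h$ is convex,
\[
h(f(z))\le h(v_z)+|h'(f(z))|\,(w_{f(z)}-0.557).
\]
For $z>y$ the factors $|h'(f(z))|$ are non-increasing and at most $e/\mu$. By the claim and summation by parts, the last terms add up to at most $2e/(3\mu)$. By convexity again, $h(v_z)$ is at most the average of $h$ over $[v_z-\rho/2,v_z+\rho/2]$. These intervals tile $[\mu+t,\infty)$, where $t=w_\mu+\rho/2-0.557<1.234$. Using $\int_\mu^\infty h=\mu$ and the tangent to $h$ at $\mu$, we get
\[
\sum_{z>y}h(f(z))\le\frac1\rho\left(\mu-(e-1)t+\frac{et^2}{2\mu}\right)+\frac{2e}{3\mu}.
\]
Finally, $\mu-y=\mu/e-w_\mu/\rho$. Therefore
\[
S(\mu)\ge\frac{t-w_\mu}{\rho}-\frac{t^2/2+2\rho/3}{\mu}>0.1479-\frac{1.817}{\mu},
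\]
which exceeds $0.087$ for $\mu\ge30$.
\end{proof}

\begin{theorem}
\label{thm-success}
For $m\ge9$ and $\lambda>4$, Algorithm \Tight{} succeeds.
\end{theorem}
\begin{proof}
Suppose that it creates $m$ bags of total size at most $n-1$. Let $\mu=f(y)$ be the size of the last bag. Since $mM\ge n$, we have $y<Z$. For $y<z\le Z$ put $\pi_z=\mu/f(z-1)-\mu/f(z)$, and let $\Lambda=\sum_z\pi_z\nu_z$.

A bag of size $a$ contributes exactly $a-\mu$ to $\sum_z\pi_zT_z$. Furthermore,
\[
\sum_z\pi_z(\lambda-z+1)=\int_y^\lambda\left(1-\frac{\mu}{f(\lceil t\rceil)}\right)dt .
\]
Hence Observation~\ref{obs-counts} gives
\[
\sum_ka_k=\mu m+\sum_z\pi_zT_z\ge\mu m+\sum_z\pi_z\ell_z=n+m\sigma-\Lambda K,
\]
where
\[
\sigma=\mu-y-(\rho-1)\int_y^\lambda\left(\frac{e\mu}{f(\lceil t\rceil)}-1\right)dt\ \ge\ S(\mu).
\]
We obtain a contradiction if $\Lambda K<m\sigma+1$. As $m\ge9$, each of the following is sufficient:
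\[
\text{(A)}\quad\Lambda\le1\ \text{ and }\ \Lambda\omega<\sigma;
\qquad\qquad
\text{(B)}\quad\Lambda\le1.145\ \text{ and }\ \sigma\ge0.116 .
\]
By Lemma~\ref{lem-range}, $\nu_z\le2$ for all $z>y$. Also, $\nu_z=2$ implies $f(z)\le M/2+1$. Thus
\begin{equation}
\label{eq-Lambda}
\Lambda\le\max\left\{1,\ 2-\frac\mu M-\frac{2\mu}{M+2}\right\}.
\end{equation}
We go through the values of $\mu$, using Lemmata~\ref{lem-range} and~\ref{lem-surplus}.
\begin{itemize}
\item $\mu=3$. Here $M\le9$, so $\nu_z=1$ for $z\ge4$ and $\Lambda\le\frac23+\frac14$. Condition (A) holds.
\item $\mu=4$. If $M\le11$, then $\Lambda\le\frac7{11}+\frac13=\frac{32}{33}$, so $\Lambda\omega<0.084$ and (A) holds. If $M=12$, then $\Lambda=1$ and $\lambda>7$. The interval $(6,7]$ adds $(\rho-1)(1-4e/11)>0.006$ to $\sigma$, so (A) holds. If $M=14$, then $\Lambda=8/7$ and $\lambda>8$. The interval $(7,8]$ adds a further $(\rho-1)(1-e/3)>0.054$, so (B) holds.
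\item $\mu=6$ or $\mu=7$. Here $M\le18$ or $M\le23$, respectively. Then~\eqref{eq-Lambda} gives $\Lambda<1.14$, and (B) holds.
\item $\mu\ge9$. Here $M<\rho(ey+3/2)<e\mu+5.1$, so $\Lambda\le\max\{1,\,2-3\mu/(e\mu+7.1)\}$. This is less than $1.145$, and it equals $1$ for $\mu\ge26$. Thus (B) holds for $\mu\le28$ and (A) holds for $\mu\ge30$.\qedhere
\end{itemize}
\end{proof}

\subsection{Small instances}
\label{sec-small}

Algorithm \Bricks{} of~\cite{ms} starts with $c_1=n$ coins. For $k=1,\dots,m$ it creates a bag of cost $z_k=\lceil c_k/m\rceil$ and size $f(z_k)$, and sets $c_{k+1}=c_k-z_k$. It is shown in~\cite{ms} that these bags always have a feasible assignment. Indeed, give $s_i$ coins to machine $i$. In step $k$ some machine has at least $z_k$ coins, and it pays $z_k$ of them for the bag.

\begin{theorem}
\label{thm-small}
If $m\le8$ or $\lambda\le4$, then \Bricks{} succeeds for $\rho=e/(e-1)$.
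\end{theorem}
\begin{proof}
Suppose that the total size is at most $n-1$. Then the coins do not run out, so $y=z_m\ge1$. Let $\mu=f(y)$. For $z>y$, the total cost $C_z$ of the bags of cost at least $z$ satisfies $C_z\ge n-m(z-1)$.

For $z\ge y$ let $\gamma_z=\min\{1,(f(z)-\mu)/z\}$. Since $f(z+1)\ge f(z)+1$, this sequence is non-decreasing. It starts at $0$ and reaches $1$. Hence
\begin{equation}
\label{eq-coins}
\sum_kf(z_k)\ge\mu m+\sum_{z>y}(\gamma_z-\gamma_{z-1})C_z\ge n+mS_0(\mu),
\qquad S_0(\mu)=\mu-y-\sum_{z>y}(1-\gamma_z).
\end{equation}

Let $\lambda\le4$. We have $S_0(1)=0$, and clearly $\mu<\lambda$, so only $\mu=3$ is possible. Then the middle expression in~\eqref{eq-coins} is at least
$3m+\frac13(n-2m)+\frac5{12}(n-3m)=\frac{13}{12}m+\frac34n\ge n$, a contradiction.

Let $m\le8$ and $Q=(1-1/m)^m<0.3437$. As $c_{k+1}\le(1-1/m)c_k$, the total size exceeds $\rho(1-Q)n-m$. Thus $(\rho(1-Q)-1)n<m-1$. It follows that $m\ge2$ and
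\[
\frac{c_m}m\le\frac{Qn}{m-1}<\frac{Q}{\rho(1-Q)-1}<9 .
\]
So $y\le9$, and Table~\ref{tab} gives $S_0(\mu)>-1/8$. By~\eqref{eq-coins}, the total size exceeds $n-1$, a contradiction.
\end{proof}

\subsection{Second stage}
\label{sec-second}

We return to \Tight{}, with $m\ge9$ and $\lambda>4$. Throughout this subsection we suppose that, for some speeds, the first $k-1$ bags have a feasible assignment and the first $k$ bags have none. Our goal is a contradiction.

Fix a feasible assignment of the first $k-1$ bags. Let $a_k=f(z)$ and $A=a_1+\dots+a_{k-1}$. Let $N_x$ be the number of bags of size $x$ among the first $k-1$. For machine $i$, let $W_i$ be the total waste of its bags, and define its \emph{room} $r_i$ and its \emph{excess} $X_i$ by
\[
r_i=\lfloor\rho s_i\rfloor-L_i,\qquad X_i=\rho(s_i-z+1)-L_i .
\]
Then
\begin{equation}
\label{eq-sum}
\sum_iX_i=\rho\bigl(n-m(z-1)\bigr)-A .
\end{equation}
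Bag $k$ fits nowhere, so $r_i<f(z)$ and
\begin{equation}
\label{eq-eps}
X_i<\eps,\qquad\text{where}\quad\eps=f(z)-\rho(z-1)<\rho .
\end{equation}
These bounds hold in \emph{every} feasible assignment of the first $k-1$ bags. For $z=3,4,5$ we have $\eps=0.8360\ldots$, $1.2540\ldots$ and $0.6720\ldots$, respectively. The difference $X_i-W_i$ is an integer multiple of $\rho$, and it is less than $\rho$. Therefore
\begin{equation}
\label{eq-mod}
X_i=W_i\qquad\text{or}\qquad X_i\le W_i-\rho .
\end{equation}

If $z=2$, then~\eqref{eq-sum} and~\eqref{eq-mod} show that the first $k-1$ bags have total cost at least $n-m$. But a bag of size at least $3$ costs at most $3/4$ of its size. Hence $n-m\le3A/4<3n/4$, contrary to $\lambda>4$. From now on $z\ge3$. We will show that $\sum_iX_i\le\nu_zK$, which contradicts $A<\ell_z$.

\paragraph{Exchanges.}
Call machine $i$ \emph{bad} if $X_i>0$. A bad machine is non-empty by~\eqref{eq-mod}, and its room is at least $R=f(z-1)\ge3$. Let $G\le0$ be the total excess of the machines that are not bad.

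Suppose that a bad machine holds a bag of size $x$ and another machine $j$ holds a bag of size $x+d$, where $1\le d\le R$. Exchanging the two bags keeps the assignment feasible and raises $X_j$ by $d$. So $X_j+d<\eps$ by~\eqref{eq-eps}. Since $\eps<2$, we get:
\begin{equation}
\label{eq-gap}
\text{the sizes of bags on two different bad machines never differ by $d\in[2,R]$.}
\end{equation}

A bag on a bad machine $i$ is \emph{reducible} if another bad machine holds a bag smaller by exactly $1$, called a \emph{partner}. If a bag of size $x+1$ on $i$ is reducible, then $X_i<\eps-1<\rho-1<w_{x+1}$, and in particular $\eps>1$. Two reducible bags on $i$ cannot have distinct partners, because performing both exchanges would raise $X_i$ by $2$.

A bag on a bad machine is \emph{discounted} if it is reducible, or if it has size $7$ and $z\in\{3,5\}$. For $z\in\{3,5\}$ we have $\eps<w_7<1$, so no bag is reducible. Thus all discounted bags on a machine have the same size. If machine $i$ has such a bag, then $X_i$ is less than the waste of that bag, and so $X_i\le W_i-\rho$ by~\eqref{eq-mod}.

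\paragraph{Windows.}
We cover the sizes that occur on bad machines by intervals $[x,x+R]$, called \emph{windows}, each time taking the smallest uncovered size as $x$. The $t$th window starts at $t(R+1)$ or later, so there are at most $\nu_z$ windows. An \emph{$I$-bag} is a bag on a bad machine with size in the window $I$.

For a bad machine $i$, let $W_i(I)$ be the total waste of its $I$-bags, and put
\[
\kappa_i(I)=
\begin{cases}
\min\{X_i,\,(W_i(I)-\rho)^+\}&\text{if $i$ has a discounted $I$-bag,}\\
\min\{X_i,\,W_i(I)\}&\text{otherwise.}
\end{cases}
\]
The first line applies to at most one window, and only if $X_i\le W_i-\rho$. Hence $X_i\le\sum_I\kappa_i(I)$. Writing $\kappa(I)$ for the sum of $\kappa_i(I)$ over the bad machines, we obtain
\begin{equation}
\label{eq-charge}
\sum_iX_i\le G+\sum_I\kappa(I).
\end{equation}

\begin{lemma}
\label{lem-window}
Let $I=[x,x+R]$ be a window whose bags lie on at least two machines. Then every $I$-bag has size $x$ or $x+1$. If both sizes occur, then $\eps>1$ and at least one of the following holds.
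\begin{enumerate}
\item[\rm(a)] $\kappa(I)\le w_xN_x$.
\item[\rm(b)] Some machine holds an $I$-bag of size $x+1$ and all but at most one of the $I$-bags of size $x$. Moreover, $\kappa(I)<w_{x+1}(N_{x+1}-1)+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that some $I$-bag has size $x'\ge x+2$. By~\eqref{eq-gap}, all $I$-bags of sizes other than $x+1$ lie on one machine. So another machine has an $I$-bag of size $x+1$. Then $x'\ge x+3$ by Observation~\ref{obs-sizes}, and these two bags violate~\eqref{eq-gap}.

If both sizes occur, then some $I$-bag of size $x+1$ is reducible, so $\eps>1$. Suppose that each machine has at most one $I$-bag of size $x+1$ and that all these bags are reducible. Then the discount cancels their waste, and (a) holds. Otherwise there is a machine $i$ of one of two kinds.

If $i$ has two $I$-bags of size $x+1$, then at most one $I$-bag of size $x$ lies outside $i$, as there would otherwise be distinct partners. If $i$ has an $I$-bag of size $x+1$ that is not reducible, then all $I$-bags of size $x$ lie on $i$. In this second case another machine has a reducible bag of size $x+1$, and its discount saves at least $w_{x+1}$. In both cases, using $\kappa_i(I)<\eps$,
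\[
\kappa(I)<\eps+w_x+w_{x+1}(N_{x+1}-2)=w_{x+1}(N_{x+1}-1)+\eps-(\rho-1),
\]
and (b) holds.
\end{proof}

The sizes $4$ and $7$ have too much waste for a direct bound. Call a window $I$ \emph{special} if its bags lie on at least two machines and either $z=3$ and some $I$-bag has size $4$, or $z=4$ and some $I$-bag has size $7$. Only the first window can be special.

\begin{lemma}
\label{lem-ordinary}
If $I$ is not special, then $\kappa(I)\le K$.
\end{lemma}
\begin{proof}
If all $I$-bags lie on one machine, then $\kappa(I)<\eps<K$. Otherwise Lemma~\ref{lem-window} applies. By Observations~\ref{obs-sizes} and~\ref{obs-counts}, every size $v\ge6$ other than $7$ satisfies $w_v(N_v-1)<\omega m$.

If both $x$ and $x+1$ occur, then $\eps>1$, so $z\ne3$. As $I$ is not special, $x\ge11$, and each of (a) and (b) gives $\kappa(I)\le K$. If only $x$ occurs and $x\ne7$, then $x\ge6$ and $\kappa(I)\le w_xN_x\le K$.

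If only the size $7$ occurs, then $z\in\{3,5\}$ and all $I$-bags are discounted. A machine with $j$ of them has $\kappa_i(I)\le\min\{0.84,(0.91j-\rho)^+\}\le0.28j$. So $\kappa(I)\le0.28N_7<K$.
\end{proof}

For a special window, the bags of size $6$ force $G$ to be negative enough.

\begin{lemma}
\label{lem-four}
If $z=3$ and $I$ is special, then $\kappa(I)+G\le K$.
\end{lemma}
\begin{proof}
Here $I=[4,7]$. By Lemma~\ref{lem-window} all $I$-bags have size $4$, so no bag of size $6$ is on a bad machine. Let $t$ be the number of machines with $I$-bags. Counting also bag $k$ in Observation~\ref{obs-counts}, we get $N_4<\rho m/4$. Hence $\kappa(I)\le\min\{\eps t,\,0.296m\}$.

Choose $\min\{t,N_6\}$ of these $t$ machines, and let each exchange one bag of size $4$ for a distinct bag of size $6$. The new assignment is feasible. By~\eqref{eq-eps}, a machine that gave away $j\ge1$ bags of size $6$ had excess less than $\eps-2j<-1.16j$. Thus $G\le-1.16\min\{t,N_6\}$. If $t\le N_6$, then $\kappa(I)+G\le0$ and we are done.

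Otherwise we bound $6N_6=T_4-T_5$ from below. By Observation~\ref{obs-counts} and Lemma~\ref{lem-range}, $T_4\ge\rho(n-3m)-2K$. We also have $T_5<\rho(n-4m)+5.3$. This is clear if $T_5=0$. If $T_5>0$ and $j$ is the smallest cost in use that is at least $5$, then $T_5<\ell_j+f(j)\le\rho(n-4m)-K+7$. Therefore $6N_6>\rho m-2K-5.3>1.408m-7.3$, and
\[
\kappa(I)+G\le0.296m-1.16N_6<0.024m+1.42<K .\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem-seven}
If $z=4$ and $I$ is special, then $\kappa(I)+G\le K$.
\end{lemma}
\begin{proof}
All $I$-bags have size $6$ or $7$. In case (a) of Lemma~\ref{lem-window} we have $\kappa(I)\le w_6N_6\le K$. So we may assume that at most one machine has $I$-bags but no bag of size $7$, and that this machine has just one $I$-bag.

A bad machine has room $4$ or $5$. Call it \emph{critical} if it has room $5$ and a bag of size $7$. A bad machine with room $4$ has excess less than $5-3\rho<0.2541$. Recall that $N_7<0.226m+1$. If no machine is critical, then $\kappa(I)\le0.2541N_7+w_6<K$.

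If machine $i$ is critical, then every other machine with a bag of size $6$ has room $0$, and so it is not bad. Otherwise we could exchange this bag for a bag of size $7$ from $i$, after which bag $k$ would fit on $i$. So if exactly one machine is critical, then
\[
\kappa(I)\le\eps+0.2541(N_7-1)<1.2541+0.0575m<K ,
\]
where the last inequality uses $m\ge9$.

Finally, suppose that two machines are critical. Then every machine with a bag of size $6$ has room $0$, and its excess is less than $1-3\rho<-3.74$. No machine holds three bags of size $6$. If it did, it could take a bag of size $7$ from each of the two critical machines instead. Both of these would then have room $12$, enough for the three bags and bag $k$. Hence $G\le-1.87N_6$, and
\[
\kappa(I)+G\le0.91N_7-1.87N_6 .
\]
It remains to bound $N_6$ from below. Since a bag of size $7$ exists, $T_5<\ell_5+7$. With $A=T_5+6N_6$, equation~\eqref{eq-sum} gives
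\[
\sum_iX_i>\rho m+\nu_5K-7-6N_6 .
\]
By Lemma~\ref{lem-range}, $M\le18$, so $\nu_4-1=\lfloor M/5\rfloor-1\le\lfloor M/7\rfloor=\nu_5$. Thus~\eqref{eq-charge} and Lemma~\ref{lem-ordinary} give
\[
\sum_iX_i\le\nu_5K+0.91N_7-1.87N_6 .
\]
Together, $4.13N_6>\rho m-7-0.91N_7>1.376m-7.91$. It follows that
$0.91N_7-1.87N_6<4.5-0.417m<K$.
\end{proof}

\begin{theorem}
\label{thm-second}
For $m\ge9$, $\lambda>4$ and all speeds, the bags of \Tight{} have a feasible assignment.
\end{theorem}
\begin{proof}
Otherwise we are in the situation of this subsection, with $z\ge3$. There are at most $\nu_z$ windows and at most one of them is special. So~\eqref{eq-charge} and Lemmata~\ref{lem-ordinary}--\ref{lem-seven} give $\sum_iX_i\le\nu_zK$. By~\eqref{eq-sum}, this says that $A\ge\ell_z$. But then the algorithm would not have chosen cost $z$ for bag $k$.
\end{proof}

Theorems~\ref{thm-success}, \ref{thm-small} and~\ref{thm-second}, together with the lower bound $\overline\rho(m)$ of~\cite{eberle}, prove our main result.

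\begin{theorem}
\label{thm-main}
There is an $e/(e-1)$-robust algorithm for bricks with $m$ bags and $m$ machines. No smaller constant is achieved for all $m$ by a deterministic algorithm.\qed
\end{theorem}

\section{Rocks}
\label{sec-rocks}

In this section $\rho=1.95$ and $\beta=\rho-1=0.95$. We assume $n>m\ge2$, as the other cases are trivial, and scale the jobs so that $P=m$. Then $p_j\le1/2$ for all $j\ge2m$.

We use two kinds of bags. Bags made of large jobs are placed with the help of the optimal schedule. This extends the treatment of single-job bags in~\cite{eberle,predictions}, using a pigeonhole argument like the one for coins in~\cite{ms}. The remaining bags are placed by Observation~\ref{obs-volume}, as in the algorithm of~\cite{ms} for small jobs.

\subsection{First stage algorithm \Rocks}

The jobs $p_1,\dots,p_m$ are \emph{seeds}, and each bag gets exactly one seed. The other jobs wait in a queue in the order of their indices. We write $x$ for the size of the first job in the queue, with $x=0$ if the queue is empty. To \emph{fill} a bag up to $C$ means to move jobs from the front of the queue to the bag until the queue is empty or the next job would make the size exceed $C$.

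\begin{algorithm}[ht]
\caption{\Rocks}
\begin{algorithmic}
\State \textbf{Input}: processing times $p_1\ge\dots\ge p_n$; number of machines $m$
\State $i\gets1$
\While{$i\le m$ and ($p_i>\beta$ or $x>1/2$)} \Comment{first phase, step $i$}
\If{$p_i>\beta$ and $x\le\beta p_i$}
\State open a \emph{plain} bag with $p_i$ and fill it up to $\rho p_i$
\State $i\gets i+1$
\Else
\State $C\gets2\rho x$; open a \emph{double} bag with $p_i$ and fill it up to $C$
\If{$p_{i+1}>\beta$} put $p_{i+1}$ alone in a \emph{companion} bag \EndIf
\State $i\gets i+2$
\EndIf
\EndWhile
\State $h\gets$ the number of unused seeds
\For{$t\gets1$ to $h$} \Comment{second phase}
\State open a \emph{light} bag with the largest unused seed
\State fill it up to $(\beta m+a_1+\dots+a_{t-1})/(m-1)$
\State $a_t\gets$ the size of this bag
\EndFor
\end{algorithmic}
\end{algorithm}

When a double bag is opened, either $p_i\le\beta$ and $x>1/2$, or $x>\beta p_i>\beta^2$. In both cases
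\begin{equation}
\label{eq-double}
x>1/2\qquad\text{and}\qquad p_i\le2\beta x .
\end{equation}
So, unless the queue runs out, a double bag takes at least two jobs from it, and a plain bag takes at least one. Hence the first job in the queue at step $i$, if there is one, has index at least $m+i$. In particular, a double bag is opened only for $i<m$.

In the second phase, all unused seeds are at most $\beta$ and all jobs in the queue are at most $1/2$. Put $c_t=\beta+(a_1+\dots+a_t)/m$. The filling rule guarantees $a_t\le c_t$.

\begin{lemma}
\label{lem-rocks-first}
Algorithm \Rocks{} puts every job in a bag.
\end{lemma}
\begin{proof}
Suppose that the queue never becomes empty. Consider a bag of size $a$ filled in the first phase, and let $x'$ be the job that did not fit. For a plain bag, $a\ge p_i+x'$ and $a+x'>\rho p_i$, so $a>(1+\rho)\beta/2>1.4$. For a double bag, let $x$ be its first job from the queue. Then $a\ge2x+x'$ and $a+x'>2\rho x$, so $a>(1+\rho)x>1.4$. If it has a companion, then $x>\beta^2$, and the two bags have total size more than $2.8$. So the $m-h$ bags of the first phase have total size at least $1.4(m-h)$. The light bags have total size $m(c_h-\beta)$. As $P=m$,
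\begin{equation}
\label{eq-heavy}
1-\frac hm\le\frac{\rho-c_h}{1.4}.
\end{equation}

Let the $t$th light bag have $n_t$ jobs. The job $x'$ that did not fit satisfies $a_t+x'>c_t$. It is at most $1/2$, and it is not larger than any job in the bag. Hence
\[
a_t>c_t-\frac12\qquad\text{and}\qquad a_t>\frac{n_t}{n_t+1}\,c_t .
\]
The first $n_t$ jobs offered to bag $t+1$, counting its seed, are termwise at most the jobs of bag $t$. So $n_{t+1}\ge n_t$, and if equality holds, then $a_{t+1}\le a_t$. Thus the light bags with exactly $j$ jobs are consecutive, and the last of them is the smallest. Let $h_j$ be their number, and let $D_j=c_{h_1+\dots+h_j}$. Their total size is $m(D_j-D_{j-1})$, where $D_0=\beta$.

For $j=1$ we get
\[
\frac{h_1}m\le\frac{D_1-0.95}{D_1-0.5}<1.2\ln D_1+0.141 .
\]
For the last inequality, the function $(D-0.95)/(D-0.5)-1.2\ln D$ on $[0.95,\infty)$ is largest at the root $D=1.1593\ldots$ of $1.2(D-0.5)^2=0.45D$, where its value is $0.1400\ldots$.

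For $j=2,3,4$ and $q=(j+1)/j$, the inequality $\ln u\le u-1$ with $u=qD_{j-1}/(1.2D_j)$ gives
\[
\frac{h_j}m\le q\left(1-\frac{D_{j-1}}{D_j}\right)\le1.2\ln\frac{D_j}{D_{j-1}}+\left(q-1.2-1.2\ln\frac q{1.2}\right).
\]
The three terms in the last parentheses add up to less than $0.041$. Each bag with $n_t\ge5$ satisfies
\[
\frac1m=\frac{c_t-c_{t-1}}{a_t}<1.2\left(1-\frac{c_{t-1}}{c_t}\right)\le1.2\ln\frac{c_t}{c_{t-1}} .
\]
Summing up, $h/m<1.2\ln c_h+0.182$. Together with~\eqref{eq-heavy},
\[
1<0.182+1.2\ln c_h+\frac{1.95-c_h}{1.4}.
\]
The right-hand side is largest for $c_h=1.68$, where it is less than $0.998$. This is a contradiction.
\end{proof}

\subsection{Second stage}

\begin{lemma}
\label{lem-rocks-second}
For all speeds, the bags of \Rocks{} have a feasible assignment.
\end{lemma}
\begin{proof}
Divide the capacity of each machine into \emph{slots}: slot $j$ has size $\rho p_j$ and lies on the machine that runs job $j$ in the optimal schedule.

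We first place the plain and double bags in the order of their creation. A plain bag uses one slot and a double bag uses two, so exactly $i-1$ slots are used before step $i$. For a plain bag, one of the first $i$ slots is free, and its size is at least $\rho p_i$. For a double bag, $x=p_j$ with $j\ge m+i$, so at least $m+1$ of the first $j$ slots are free. Two of them lie on the same machine, and their total size is at least $2\rho x$. Altogether these bags use at most $m$ slots.

Next we place the companions in the order of their creation. The $t$th companion comes from a step $i\ge t$, in which $x=p_j$ with $j\ge m+t$. At most $m+t-1$ slots are used, so one of the first $j$ slots is free. By~\eqref{eq-double}, its size is at least $\rho x\ge2\beta x\ge p_{i+1}$.

Finally, we ignore the slots and place the light bags in the order $t=h,\dots,1$. When bag $t$ is placed, the unassigned bags have total size $a_1+\dots+a_t$. By Observation~\ref{obs-volume}, some machine has unused capacity at least $c_t\ge a_t$.
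\end{proof}

Lemmata~\ref{lem-rocks-first} and~\ref{lem-rocks-second} give our second result.

\begin{theorem}
\label{thm-rocks}
There is a $1.95$-robust algorithm for rocks with $m$ bags and $m$ machines.\qed
\end{theorem}

\section*{Conclusions}

The best robustness factor for bricks that holds for all $m$ is $e/(e-1)$. We do not determine the optimum for each fixed $m$. It can be larger than $\overline\rho(m)$, as shown for $m=6$ in~\cite{eberle}.

For rocks, the optimal factor now lies between $e/(e-1)$ and $1.95$. We were not able to decide whether rocks are strictly harder than sand.

\appendix

\section{Values of the surplus}
\label{apx}

For $\mu=f(y)$, let $z^*$ be the largest cost with $f(z^*)<e\mu$, and let $H=\sum_{z=y+1}^{z^*}1/f(z)$. Then
\[
S(\mu)=\mu-z^*+\rho\,(z^*-y-\mu H),
\qquad
S_0(\mu)=\mu-y-\sum_{z>y}\frac{(\mu+z-f(z))^+}{z}.
\]
For example, $S(3)=-2+\rho\bigl(3-3(\frac14+\frac16+\frac17)\bigr)$ and $S_0(3)=1-\frac23-\frac14-\frac15$. Table~\ref{tab} lists lower bounds on these values. The sums involve only sizes up to $75$. These are the positive integers up to $75$ other than
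\begin{gather*}
2,\ 5,\ 8,\ 10,\ 13,\ 16,\ 19,\ 21,\ 24,\ 27,\ 29,\ 32,\ 35,\ 38,\\
40,\ 43,\ 46,\ 48,\ 51,\ 54,\ 57,\ 59,\ 62,\ 65,\ 67,\ 70,\ 73 .
\end{gather*}

\begin{table}[ht]
\centering
\begin{tabular}{|r|r|r|c|c|r|c|r|r|r|c|c|}
\cline{1-6}\cline{8-12}
$y$&$\mu$&$z^*$&$H\approx$&$S(\mu)>$&$S_0(\mu)\ge$&\quad&$y$&$\mu$&$z^*$&$H\approx$&$S(\mu)>$\\
\cline{1-6}\cline{8-12}
1&1&--&--&--&$0$&&10&15&25&0.573240&0.126\\
2&3&5&0.559524&0.090&$-0.117$&&11&17&29&0.607565&0.135\\
3&4&6&0.420635&0.084&$-0.067$&&12&18&30&0.573286&0.150\\
4&6&10&0.566306&0.116&$-0.047$&&13&20&34&0.601793&0.181\\
5&7&12&0.537828&0.118&$-0.067$&&14&22&37&0.609619&0.168\\
6&9&15&0.565650&0.184&$0.001$&&15&23&39&0.599201&0.165\\
7&11&18&0.588916&0.153&$-0.034$&&16&25&42&0.605850&0.170\\
8&12&20&0.571174&0.140&$-0.038$&&17&26&44&0.596588&0.174\\
9&14&24&0.614265&0.125&$-0.070$&&18&28&48&0.615694&0.186\\
\cline{1-6}\cline{8-12}
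\end{tabular}
\caption{The bounds used in Lemma~\ref{lem-surplus} and Theorem~\ref{thm-small}.}
\label{tab}
\end{table}

\end{document}
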